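\documentclass[aps,prl,onecolumn,showpacs]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\cS}{{\cal S}}
\begin{document}

\title{The Kondo screening cloud: can the Knight shift be found exactly?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We calculate the local spin susceptibility (Knight shift) around a spin-1/2
Kondo impurity for arbitrary values of both scaling variables, $rT/v_F$ and
$T/T_K$. The electron S-matrix at the lowest Matsubara frequency is shown to be
a ratio of impurity partition functions at magnetic fields differing by
$2\pi iT$. The Bethe ansatz thermodynamics therefore fixes the long-distance
Knight shift through the entire crossover. At each higher frequency the S-matrix
is a finite sum over eigenvalues of the impurity transfer matrix. Taking the
spectrum of this operator from the ODE/IM correspondence, we find every term and
obtain the scaling function as an exponentially convergent series. The result is
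checked against third-order perturbation theory and Fermi liquid theory.
\end{abstract}

\pacs{75.20.Hr, 72.15.Qm, 02.30.Ik}
\maketitle

The thermodynamics of the Kondo model has been known exactly for more than forty
years \cite{bethe}, but there is, to our knowledge, no comparable result for the
screening cloud of size $\xi_K=v_F/T_K$. The classic probe of this cloud is the
Knight shift \cite{slichter}, for which S\o rensen and Affleck proposed a
two-variable scaling form \cite{sorensen}. Barzykin and Affleck \cite{BA96}
calculated the scaling function to third order in the coupling. Their result
requires $T\gg T_K$ and, as they found following Gan \cite{gan}, going to small
distances does not remove this restriction. They later treated the Fermi liquid
region and the limit of many channels, and settled their conjecture on the
integrated susceptibilities \cite{BA98}. The single-channel crossover has been
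studied numerically \cite{sorensen,numerics} and the cloud has been detected in
a mesoscopic device \cite{borzenets}. Integrability has provided strong coupling
expansions at $T=0$ \cite{LS}, and complete finite-temperature profiles in
related problems which reduce to free Majorana fermions \cite{LLS}.

In this letter we obtain the scaling function at all distances and all non-zero
temperatures. We treat the impurity as a transfer matrix acting on the thermal
circle, an idea taken from Refs.~\cite{BLZ,FLS,bachas}; Ref.~\cite{FLS} also
used imaginary magnetic fields to calculate transport. What we add is the
relation of this operator to the electron Green's function, the weight with
which each of its eigenstates enters, and the resulting profile.
Eqs.~(\ref{gen})--(\ref{AB}) below use only the standard continuum theory. The
explicit form of the higher terms, Eq.~(\ref{main}), uses one further input: the
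description of the spectrum by an ordinary differential equation (the ODE/IM
correspondence) \cite{odeim,GLW,GLVW,KL}. We state this input precisely and test
it, but we do not prove it.

We use the one-dimensional form of the $S_{\rm imp}=1/2$ Kondo model, in which
the incoming and outgoing s-waves are joined into a single chiral field:
\begin{equation}
H=-iv_F\int_{-\infty}^{\infty}dr\,\psi^\dagger\partial_r\psi
+2\pi v_F\lambda\,{\bf J}(0)\cdot{\bf S}_{\rm imp}-hS^z_{\rm tot},
\qquad {\bf J}=\psi^\dagger\frac{\boldsymbol\sigma}{2}\psi .
\end{equation}
The scaling limit is $\lambda\to0$ at fixed $T_K$. We define $T_K$ by
$\chi_{\rm tt}(T=0)=1/T_K$, where $\chi_{\rm tt}$ is the total impurity
susceptibility. For $k_Fr\gg1$ the local susceptibility, less its Pauli value,
is \cite{sorensen,BA96}
\begin{equation}
\chi(r,T)=\frac{\cos 2k_Fr}{4\pi^2r^2v_F}\,\chi_{2k_F}(x,T/T_K).
\end{equation}
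Here and below
\begin{equation}
x=\frac{rT}{v_F},\qquad q=e^{-4\pi x},\qquad \alpha=\frac{h}{2\pi iT}.
\end{equation}

Let $\cS_n(\alpha)=1-2\pi i\rho\,{\cal T}_\uparrow(i\omega_n)$ be the spin-up
S-matrix at $\omega_n=(2n+1)\pi T$, $n\ge0$, where ${\cal T}$ is the T-matrix
and $\rho=k_F^2/2\pi^2v_F$. The impurity changes the local three-dimensional
Green's function by $G_0^2{\cal T}$, with $G_0=-k_Fe^{ikr}/2\pi v_Fr$ and
$k=k_F+(i\omega_n+h/2)/v_F$. Summing over frequencies gives the change of the
spin-up density,
\begin{equation}
\delta n_\uparrow(r)=\frac{T}{2\pi v_Fr^2}\,{\rm Im}\Big[e^{2ik_Fr}
\sum_{n\ge0}\big(1-\cS_n(\alpha)\big)e^{-2\pi x(2n+1+\alpha)}\Big].
\label{dens}
\end{equation}
Spin reversal gives $\chi=\partial_h\delta n_\uparrow$ at $h=0$, and
particle-hole symmetry makes $\cS_n$ real for real $\alpha$. Hence
\begin{equation}
\chi_{2k_F}=\sum_{n\ge0}e^{-2\pi x(2n+1)}
\big[2\pi x(1-\cS_n)+\partial_\alpha\cS_n\big]_{\alpha=0}.
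\label{sum}
\end{equation}

Consider first the general structure of $\cS_n$. Let $r$ play the role of
imaginary time, so that the fermions live on the circle $0\le\tau<1/T$. Since
$S^z_{\rm tot}$ is conserved, the field can be traded for a twisted boundary
condition on this circle. The spin-up mode of frequency $\omega_n$ is then
created by an operator $b_n^\dagger$ of energy $n+(1+\alpha)/2$, in units of
$2\pi T/v_F$. The impurity acts at the instant $r=0$ as the operator
\begin{equation}
\hat Z={\rm Tr}_{\rm imp}\Big[e^{2\pi i\alpha S^z_{\rm imp}}\,
{\cal P}\exp\Big(-2\pi v_F\lambda\int_0^{1/T}d\tau\,
{\bf J}(\tau)\cdot{\bf S}_{\rm imp}\Big)\Big].
\label{Zop}
\end{equation}
It conserves the fermion numbers $N_\uparrow$, $N_\downarrow$ on the circle. It
also commutes with translations in $\tau$, which for a chiral field have the
same generator as translations in $r$. The vacuum is therefore an eigenvector,
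and its eigenvalue is the impurity partition function $Z(\alpha)$, an even
function of $\alpha$. If both fermion operators in a Green's function lie on the
same side of the impurity, $Z(\alpha)$ simply cancels; this is why $\chi$ has no
uniform part \cite{BA96}. If they lie on opposite sides, the free propagator is
multiplied by
\begin{equation}
\cS_n(\alpha)=\langle b_n\hat Zb_n^\dagger\rangle/Z(\alpha).
\label{Sn}
\end{equation}

We now bosonize. Only the spin boson appears in $\hat Z$. It has oscillators
$[a_k,a_l]=k\delta_{k+l,0}$ and a zero mode
$\kappa=\alpha+N_\uparrow-N_\downarrow$. A state at oscillator level $m$ has
energy $\kappa^2/4+m$. The currents are the same local functionals of the boson
in every sector, so they depend on $\alpha$ and $N_\uparrow-N_\downarrow$ only
through $\kappa$. The remaining factor in Eq.~(\ref{Zop}) is
$e^{2\pi i\alpha S^z_{\rm imp}}
=(-1)^{N_\uparrow-N_\downarrow}e^{2\pi i\kappa S^z_{\rm imp}}$. Thus
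\begin{equation}
\hat Z=(-1)^{N_\uparrow-N_\downarrow}\hat Z_\kappa ,
\end{equation}
where $\hat Z_\kappa$ is the operator for twist $\kappa$ in the sector
$N_\uparrow=N_\downarrow$. In particular, its eigenvalue on the level-zero state
$|\kappa\rangle$ is $Z(\kappa)$.

The state $\sum_nz^nb_n^\dagger|{\rm vac}\rangle$ is created by a product of
charge and spin vertex operators. Its spin factor is
\begin{equation}
\sum_{m\ge0}z^m|v_m\rangle=
\exp\Big(\sum_{k>0}\frac{z^ka_{-k}}{\sqrt2\,k}\Big)|\kappa\rangle,
\qquad \kappa=1+\alpha ,
\label{coh}
\end{equation}
and its charge factor has the same form. As a check on the value of $\kappa$,
the lowest state has energy $1/4+(\kappa^2-\alpha^2)/4=(1+\alpha)/2$, which is
that of $b_0^\dagger$. The norms $w_m=\langle v_m|v_m\rangle$ obey
$\sum_mw_mq^m=(1-q)^{-1/2}$. The charge factor passes through $\hat Z$
unchanged, so Eq.~(\ref{Sn}) becomes
\begin{equation}
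\cS_n(\alpha)=-\frac{1}{Z(\alpha)}\sum_{m=0}^nw_{n-m}K_m(1+\alpha),
\qquad K_m(\kappa)\equiv\langle v_m|\hat Z_\kappa|v_m\rangle .
\label{gen}
\end{equation}
Each $K_m$ involves only a finite matrix, whose size is the number of partitions
of $m$. Since $K_0=Z$, we find at any field and temperature
\begin{equation}
\cS_0(\alpha)=-Z(\alpha+1)/Z(\alpha).
\label{first}
\end{equation}
Inserting Eq.~(\ref{gen}) in Eq.~(\ref{sum}) and using $Z'(0)=0$ gives the
scaling function:
\begin{equation}
\chi_{2k_F}=\frac{\pi x}{\sinh2\pi x}
+\frac{e^{-2\pi x}}{Z(0)\sqrt{1-q}}\sum_{m\ge0}q^m
\big(2\pi x-\partial_\kappa\big)K_m(\kappa)\Big|_{\kappa=1}.
\label{chi}
\end{equation}

Unlike perturbation theory, this expansion converges uniformly in $T/T_K$. To
see this, keep a cut-off on the boson and expand $\hat Z_\kappa$ in the
spin-flip terms. For a given history $s(\tau)=\pm1/2$ of $S^z_{\rm imp}$, the
flips and the longitudinal coupling combine into one exponential, linear in the
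boson. After an integration by parts it equals the positive Anderson-Yuval
weight of that history \cite{AY} times
\begin{equation}
:\exp\Big(2\pi i\zeta T\int_0^{1/T}d\tau\,s(\tau)
\Big[\kappa+\sqrt2\sum_{k\ne0}a_ke^{-2\pi ikT\tau}\Big]\Big):\,,
\qquad \zeta=1-\frac{\lambda}{2}.
\end{equation}
The weight is even under $s\to-s$, so $\hat Z_\kappa$ is Hermitian for real
$\kappa$. Between the coherent states (\ref{coh}), with $z^2=q$, each $a_k$ is
replaced by $z^{|k|}/\sqrt2$. Therefore
\begin{equation}
\sum_mK_m(1+\alpha)\,q^m=\frac{Z(0)}{\sqrt{1-q}}
\Big\langle\exp\Big(2\pi i\zeta T\int_0^{1/T}d\tau\,
[\alpha+P_z(\tau)]\,s(\tau)\Big)\Big\rangle,
\qquad P_z(\tau)=\sum_kz^{|k|}e^{2\pi ikT\tau},
\label{path}
\end{equation}
where the average is over zero-field histories. This shows that the $K_m$ are
entire in $\kappa$.

For complex $z=|z|e^{i\varphi}$ we have
${\rm Im}P_z=F(\varphi+2\pi T\tau)+F(\varphi-2\pi T\tau)$, where
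$F(\phi)=\sum_{k>0}|z|^k\sin k\phi$ is positive on $(0,\pi)$. It follows that
$T\int d\tau|{\rm Im}P_z|\le(2/\pi)\ln[(1+|z|)/(1-|z|)]$. For real $\alpha$ the
exponential in Eq.~(\ref{path}) is then at most
$[(1+|z|)/(1-|z|)]^2\le16/(1-|q|)^2$ in modulus, and a derivative in $\alpha$
costs at most a factor $\pi$. Cauchy's estimate on the circle $|q|=n/(n+1)$
gives, at $\alpha=0$,
\begin{equation}
|\cS_n|\le16e\,(n+1)^3,\qquad |\partial_\alpha\cS_n|\le16\pi e\,(n+1)^3 .
\label{bound}
\end{equation}
These crude bounds depend neither on $T/T_K$ nor on the cut-off. The series
(\ref{sum}) and (\ref{chi}) thus converge exponentially for every $x>0$.

In particular, for $r\gg v_F/T$ we obtain
$\chi_{2k_F}=(Ax+B)e^{-2\pi x}+O(xe^{-6\pi x})$ at all temperatures, with
\begin{equation}
A=2\pi\Big[1+\frac{Z(1)}{Z(0)}\Big]=4\pi\langle\cos^2\pi\bar s\rangle,
\qquad
B=-\frac{Z'(1)}{Z(0)}=2\pi\langle\bar s\,\sin2\pi\bar s\rangle .
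\label{AB}
\end{equation}
Here $\bar s=\zeta T\int d\tau\,s(\tau)$ is the time-averaged impurity spin.
Since $|\bar s|\le1/2$, neither amplitude is ever negative. Both are determined
by the Bethe ansatz partition function \cite{bethe}, continued to $h=2\pi iT$.

We now turn to the higher levels, for which we need the spectrum of
$\hat Z_\kappa$. Identify the oscillator space built on $|\kappa\rangle$ with
the $J_0^z=1/2$ part of the spin-1/2 representation of the untwisted current
algebra, so that $|\kappa\rangle$ is the highest weight state
$|\!\uparrow\rangle$. At level $m$ consider the algebraic equations
\begin{equation}
\sum_{k\ne j}\frac1{y_j-y_k}-\sum_k\frac1{y_j-u_k}-\frac1{2y_j}=1-\kappa,
\qquad
\sum_{k\ne j}\frac1{u_j-u_k}-\sum_k\frac1{u_j-y_k}=\kappa,
\label{bae}
\end{equation}
for $j=1,\dots,m$. Label their solutions, up to permutations of the $y$'s and of
the $u$'s, by $\mu$. To each solution attach the vector \cite{SV}
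\begin{equation}
|\mu\rangle=\sum_{\rm orderings}
\frac{F_{t_{2m}}\cdots F_{t_2}F_{t_1}|\!\uparrow\rangle}
{t_1(t_2-t_1)\cdots(t_{2m}-t_{2m-1})},
\qquad F_{y_j}=J_0^-,\quad F_{u_j}=J_{-1}^+,
\label{bv}
\end{equation}
where $(t_1,\dots,t_{2m})$ runs over all orderings of the $2m$ roots. Attach to
it also the equation
\begin{equation}
\Psi''(y)=\big[e^{2\theta}ye^{2y}+U(y)\big]\Psi(y),\qquad
U(y)=\kappa^2+\sum_{j=1}^m\Big[\frac2{(y-y_j)^2}+\frac{2+1/y_j}{y-y_j}\Big].
\label{ode}
\end{equation}
Eqs.~(\ref{bae}) say that $U=f''/f$ with
$f=e^{-\kappa y}\prod_j(y-u_j)/(y-y_j)$. Adding all of them gives
$\sum_j1/y_j=-2m$. Let $\Psi(y;\theta)$ be the solution which behaves as
$e^{-(\theta+y)/2}y^{-1/4}\exp(-e^\theta\int_0^ydy'\sqrt{y'}e^{y'})$ for
$y\to+\infty$. Its continuation in $\theta$ defines the Stokes multiplier
$Z_\mu$:
\begin{equation}
\Psi(y;\theta+i\pi)+\Psi(y;\theta-i\pi)=Z_\mu(\kappa)\,\Psi(y;\theta).
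\label{stokes}
\end{equation}

The input we use is the following. {\it For generic $\kappa$ the vectors
(\ref{bv}) form an orthogonal basis of eigenvectors of $\hat Z_\kappa$ at level
$m$. The eigenvalues are the $Z_\mu$, with $e^\theta\propto T_K/T$, up to a
common factor coming from the ground state energy.} This is the solution
proposed by Gaiotto, Lee, Vicedo and Wu \cite{GLW,GLVW}. In the notation of
Ref.~\cite{GLVW} we take $k=1$, $l=1/2$, $\alpha_+=1-\kappa$, $\alpha_-=\kappa$
and the dual oper. The case $m=0$ is an older representation of the Kondo
partition function; see Ref.~\cite{KL} for its history. For excited states the
statement is a conjecture, which has been tested against direct calculations
\cite{GLVW,LM}. We show below that
\begin{equation}
e^\theta=T_K/(2\pi^{3/2}T).
\label{theta}
\end{equation}

It remains to expand $|v_m\rangle$ in this basis. The sum
$|v_\uparrow\rangle=\sum_m|v_m\rangle$ is the state created from the untwisted
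vacuum by the spin-up primary field at $z=1$. Let $|v_\downarrow\rangle$ be its
spin-down partner. The adjoints of $F_y$ and $F_u$ are $J_0^+$ and $J_1^-$. They
annihilate the vacuum, so they act only on the spin index of the field:
\begin{equation}
J_1^-|v_\uparrow\rangle=|v_\downarrow\rangle,\qquad
J_0^+|v_\downarrow\rangle=|v_\uparrow\rangle,\qquad
J_0^+|v_\uparrow\rangle=J_1^-|v_\downarrow\rangle=0 .
\end{equation}
A product of $F$'s in Eq.~(\ref{bv}) therefore has overlap $1$ with
$|v_\uparrow\rangle$ if the roots alternate as $y,u,y,\dots,u$, and overlap $0$
otherwise. Hence
\begin{equation}
O_\mu\equiv\langle v_m|\mu\rangle=\sum_{\rm perm}
\frac1{y_1(u_1-y_1)(y_2-u_1)(u_2-y_2)\cdots(u_m-y_m)},
\end{equation}
where the $y$'s and the $u$'s are permuted separately. Let
$N_\mu=\langle\mu|\mu\rangle$, with no complex conjugation of the roots. It is a
rational function of the roots, fixed by the current algebra. We arrive at
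\begin{equation}
K_m(\kappa)=\sum_\mu W_\mu Z_\mu(\kappa),\qquad
W_\mu=\frac{O_\mu^2}{N_\mu},\qquad \sum_\mu W_\mu=w_m .
\label{main}
\end{equation}
Eqs.~(\ref{chi}) and (\ref{main}) are our main result. The weights are algebraic
functions of $\kappa$ alone, and $T/T_K$ enters only through the one-dimensional
problem (\ref{ode}). Through Eqs.~(\ref{gen}) and (\ref{dens}) they also give
the T-matrix at every Matsubara frequency, and the spin and charge density
oscillations in any field.

The limit $\kappa\to1$ simplifies the sum. There $SU(2)$ symmetry is restored
and $|v_m\rangle$ belongs to a doublet, so states of higher spin have zero
weight. For real $\kappa$ the matrices are Hermitian and analytic. The
eigenvalues and weights are then analytic and the weights are non-negative, so a
vanishing weight is $O((\kappa-1)^2)$. Only doublets contribute to
Eq.~(\ref{chi}). There is exactly one at each of the levels $m=0,1,2$, and to
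this accuracy it carries the full weight $w_m=1,\,1/2,\,3/8$.

For $m=1$ Eqs.~(\ref{bae}) give $y_1=-1/2$ and $u_1=y_1-1/\kappa$, so that
\begin{equation}
U=\kappa^2+\frac2{(y+1/2)^2}.
\label{lev1}
\end{equation}
For $m=2$ write $1/y_{1,2}=-2\pm\sigma$. If
$U=2/(y-y_1)^2+\sigma/(y-y_1)+U_0+U_1(y-y_1)+\dots$, a meromorphic solution $f$
with a pole at $y_1$ exists only if $\sigma^3/4-\sigma U_0+U_1=0$. This reduces
to $(6-\kappa^2)\sigma^4-28\sigma^2+32=0$, that is
\begin{equation}
\sigma^2=\frac{16}{7+R},\qquad R=\pm\sqrt{1+8\kappa^2}.
\label{lev2}
\end{equation}
At $\kappa=1$ the branch $R>0$ has $y_{1,2}=(-5\pm\sqrt{10})/6$,
$u_{1,2}=(-3\pm\sqrt2)/2$ and $O_\mu=18\ne0$, so it is the doublet. The three
potentials with $m\le2$ determine $\chi_{2k_F}$ up to $O(xe^{-14\pi x})$ at all
temperatures.

We next evaluate the result at $T\ll T_K$. For $e^\theta\gg1$, $\Psi$ is given
by the WKB approximation, matched to an Airy function at $y=0$. The Airy
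function alone gives $Z_\mu=1$ in Eq.~(\ref{stokes}). The WKB corrections
multiply it by $e^X$, with $X$ odd in $e^\theta$, so that
\begin{equation}
\ln Z_\mu=-2X=-e^{-\theta}\int_0^\infty\frac{dy\,e^{-y}}{\sqrt y}
\Big[U-\frac14-\frac1{4y}-\frac5{16y^2}\Big]+O(e^{-3\theta}).
\end{equation}
The powers of $y$ are integrated by analytic continuation. The $j$th pole term
of $U$ contributes to the integrand
$-2\partial_y[y^{-1/2}e^{-y}/(y-y_j)]+y^{-3/2}e^{-y}/y_j$. With
$\sum_j1/y_j=-2m$ we get
\begin{equation}
\ln Z_\mu=-t\,(\kappa^2+4m-1/6)+O(t^3),\qquad t=\sqrt\pi\,e^{-\theta}.
\end{equation}
For $m=0$ the field-dependent term must be $h^2/2TT_K$. Thus $t=2\pi^2T/T_K$,
which is Eq.~(\ref{theta}). Eq.~(\ref{gen}) now yields, at $h=0$,
\begin{equation}
\cS_n=-1+\frac{2\pi\omega_n}{T_K}
-\frac{\pi^2(3\omega_n^2-\pi^2T^2)}{T_K^2}+\dots
\end{equation}
This is the known Fermi liquid result, including its inelastic part
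\cite{nozieres,AL}. The sum in Eq.~(\ref{chi}) can be done:
\begin{equation}
\chi_{2k_F}=\frac{\pi x}{\sinh2\pi x}
+\frac{\pi x+t}{\sqrt{\sinh(2\pi x)\sinh(2\pi x+2t)}}+O(t^3).
\label{low}
\end{equation}
For $\xi_K\ll r\ll v_F/T$ it becomes
$1+\pi\xi_K/2r-\pi^2\xi_K^2/4r^2+\dots$, whose first two terms were found in
Ref.~\cite{BA98}. The term of first order in $t$ is
$t(1-\pi x\coth2\pi x)/\sinh2\pi x$. It matches Eq.~(3.14) of Ref.~\cite{BA98}
only for $x\ll1$. Our form is confirmed by inserting the Fermi liquid phase
shift, $\pi/2+\pi(\omega+h)/T_K$, directly in Eq.~(\ref{sum}).

The limit $T\gg T_K$ is a more severe test, since it depends on the positions of
the roots. Define a running coupling $g$ by
\begin{equation}
\frac1g-\frac12\ln g=\ln\frac{4\pi^{3/2}e^{-\gamma}T}{T_K},
\label{g}
\end{equation}
where $\gamma$ is Euler's constant. Put $y=1/g+\eta$, $C=4e^{-2\gamma}$ and
$b=2+g$. At large $y$, $U=\kappa^2+c_2/y^2+c_3/y^3+\dots$, with
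$c_2=3m+2\sum_jy_j$ and $c_3=\sum_j(5y_j+2y_j^2)$. The potential in
Eq.~(\ref{ode}) becomes
\begin{equation}
Ce^{b\eta}\Big(1-\frac{g^2\eta^2}2+\frac{g^3\eta^3}3\Big)+\kappa^2
+g^2c_2(1-2g\eta)+g^3c_3+O(g^4).
\label{pot}
\end{equation}
To order $g^3$ we need only first-order perturbation theory around
$Ce^{b\eta}+\kappa^2$. That problem is solved by Bessel functions of order
$\nu=2\kappa/b$ and argument $(2\sqrt C/b)e^{b\eta/2}$.

Add to it a term $\epsilon e^{pb\eta}$. The Wronskian $Q$ of $\Psi$ with the
solution behaving as $e^{\kappa\eta}$ at $\eta\to-\infty$ also obeys
Eq.~(\ref{stokes}), the shifts of $\theta$ being $C\to e^{\pm2\pi i}C$. At
$\epsilon=0$ we have $Q\propto C^{-\nu/2}$, and
\begin{equation}
\frac{\delta Q}{Q}=\frac{2\epsilon}b\int d\eta\,e^{pb\eta}I_\nu K_\nu
=\epsilon\,\frac{(b/2)^{2p-2}\,\Gamma(p)\Gamma(\frac12-p)\Gamma(\nu+p)}
{4\sqrt\pi\,C^p\,\Gamma(1+\nu-p)},
\end{equation}
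where $I_\nu$, $K_\nu$ are the modified Bessel functions and the result is
continued analytically in $p$. The Stokes multiplier is thus
$2\cos\pi\nu+2[\cos\pi(\nu+2p)-\cos\pi\nu]\,\delta Q/Q
=2\cos\pi\nu-\epsilon D(p)$, with
\begin{equation}
D(p)=\frac{\pi^{3/2}(b/2)^{2p-2}C^{-p}\,\Gamma(\frac12-p)}
{\Gamma(1-p)\Gamma(1+\nu-p)\Gamma(1-\nu-p)} .
\end{equation}
Each power of $\eta$ in Eq.~(\ref{pot}) acts as $b^{-1}\partial_p$, so
\begin{equation}
Z_\mu=2\cos\pi\nu+\frac{g^2C}{2b^2}D''(1)-\frac{g^3C}{24}D'''(1)
-g^2(c_2+gc_3)D(0)+g^3c_2D'(0)+O(g^4).
\label{weak}
\end{equation}
The expansions needed are
\begin{align}
CD(1+p)&=2\pi^2p\,(p^2-\nu^2)(1-2p+\dots), && \nu\to0,\nonumber\\
CD(1+p)&=2\pi^2p\,(d+p)(1+d+p)\,e^{(g-2)p+2p^2-\pi^2d^2/6+\dots},
&& \nu=1+d .
\end{align}
For $\kappa=1+\alpha$ we also have $D(0)\simeq\pi^2[g/2-\alpha(1-g/2)]$ and
$D'(0)\simeq-\pi^2$, to first order in $\alpha$.

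At level zero, small $\kappa$ gives $Z(0)=2-\pi^2g^3/2$ and
$4T\chi_{\rm tt}=1-g-g^2/4+O(g^3)$. The $g^2$ term is absorbed by replacing the
temperature scale in Eq.~(\ref{g}) by
$e^{\gamma+1/4}T_K/4\pi^{3/2}\approx0.103\,T_K$. This is Wilson's number
\cite{bethe}, an independent check of Eq.~(\ref{theta}). At $\kappa=1$ we find
$Z(1)=-2+3\pi^2g^2/4-\pi^2g^3/4$, and to order $g^3$
\begin{equation}
A=\frac{3\pi^3}4g^2(1-g),\qquad B=\frac{\pi^2}2\big(g-g^2+c\,g^3\big),
\qquad c=-\frac34-\frac{\pi^2}8 .
\end{equation}
For the doublets at higher levels Eq.~(\ref{weak}) gives, at $\kappa=1$,
\begin{equation}
(2\pi x-\partial_\kappa)(Z_\mu-Z)=-\pi^2g^2
\Big[c_2\Big(1-\frac g2+3\pi xg\Big)
+g\Big(c_3-\frac32\,\partial_\kappa c_2\Big)\Big].
\end{equation}
From Eq.~(\ref{lev1}), $c_2=2$ and $c_3=-2$. From Eq.~(\ref{lev2}),
$c_2=4-8/(3+R)=8/3$, $\partial_\kappa c_2=16/27$ and $c_3=-40/9$. With
$M=\ln(1-q)$, and dropping terms of order $q^3$, we obtain
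\begin{align}
\sqrt{1-q}\,\sum_{m\ge1}w_mq^mc_2&=\sqrt{1-q}\,(q+q^2)=-M,\nonumber\\
\sqrt{1-q}\,\sum_{m\ge1}w_mq^m\Big(c_3-\frac32\,\partial_\kappa c_2\Big)
&=-\sqrt{1-q}\,(q+2q^2)=M-M^2 .
\end{align}
Through orders $g^3$ and $q^2$, Eq.~(\ref{chi}) can therefore be written as
\begin{equation}
\chi_{2k_F}=\frac{\pi^2\,[\lambda_E+(3\pi/2)x\lambda_E^2+c\lambda_E^3]\,(1-g)}
{4\sinh2\pi x},\qquad
\lambda_E=g+g^2M+g^3\Big(M^2-\frac M2\Big).
\label{BAform}
\end{equation}
Here $\lambda_E$ is the coupling at the scale $T/(1-q)$. Up to a rescaling of
the cut-off, Eq.~(\ref{BAform}) is the formula which Barzykin and Affleck
obtained from Feynman graphs \cite{BA96}. The constant $c$, which they left
open, is now fixed. The agreement tests the input at levels 1 and 2, at both
second and third order.

Two extensions need no new calculation. First, a field acting on the impurity
alone enters Eq.~(\ref{path}) exactly as $\alpha$ does when $\zeta\to1$, but
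does not shift $k$ in Eq.~(\ref{dens}). The impurity part of the Knight shift is
thus the $\partial_\kappa$ term of Eq.~(\ref{chi}), and the electron part is the
rest. This gives both of the scaling functions which appear when the two
gyromagnetic ratios differ \cite{BA96}.

Second, for $k$ channels the spin factor of the electron has dimension
$\Delta=3/[4(k+2)]$ \cite{AL}, and the charge and flavor factors are spectators.
With the level-$k$ form of the same input \cite{GLVW}, the argument above gives
\begin{equation}
\sum_n\cS_nq^n=\frac{(1-q)^{2\Delta-1}}{Z(\alpha)}
\sum_mq^m\sum_\mu\frac{O_\mu^2}{N_\mu}\,Z_\mu .
\end{equation}
The left side of the second of Eqs.~(\ref{bae}) acquires the term
$-(k-1)/2u_j$. The potential is now $e^{2\theta}y^ke^{2y}+f''/f$, with
$f=e^{\alpha y}y^{-1/2}\prod_j(y-y_j)/(y-u_j)$ for $Z_\mu$ and $f=e^{\alpha y}$
for $Z(\alpha)$. As a check, at $m=1$, $\alpha=0$ one finds $y_1=-(k+2)/6$,
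$u_1=3y_1$, $O_\mu=1/2y_1^2$ and $N_\mu=(k+2)/6y_1^4$. The weight is then
$2\Delta$, as conformal invariance requires.

The picture which emerges is the following. Seen from the thermal circle, the
cloud is a superposition of discrete modes whose decay lengths, $v_F/2\omega_n$,
do not depend on the interaction. The Kondo scale enters only through their
amplitudes. The outermost amplitude is a thermodynamic quantity, the partition
function at $h=2\pi iT$. Each further amplitude is a finite combination of
Stokes multipliers. About $v_F/rT$ modes contribute at distance $r$, so the
length $\xi_K$ appears at low temperature as a collective effect of many of
them, as Eq.~(\ref{low}) shows. For the same reason the series is most practical
when $rT/v_F$ is not small. It contains the $T=0$ profile only as a limit, which
we have not been able to sum in closed form.

\end{document}
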